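# Exact stability regions for ground states of generalized Hubbard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the η-pairing and ferromagnetic states cease to be ground states of the generalized Hubbard model with bond-charge interaction $X=t$. In three and more dimensions, and for weak competing exchange, the optimal ground state inequalities become necessary and sufficient once the lowest two-site exchange energy is replaced by the bulk XXZ energy per bond. In lower dimensions this is false. A second argument, valid in every dimension below an explicit hopping strength, locates the first-order transition between the paired and Mott phases even when neither is an optimal ground state.

---

Most exact ground states of correlated electrons in more than one dimension have been found by matching a lower bound on the energy to a simple eigenstate. Examples are the ferromagnetic, Néel and charge-density-wave states, and the superconducting η-pairing states [1]. Such a construction proves stability in some region of couplings, but it seldom tells where stability ends.

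The first bounds came from decompositions into positive operators [2] and from Gerschgorin's theorem [3]. De Boer and Schadschneider [4] simplified and improved them by diagonalizing the two-site Hamiltonian. They suggested that this optimal ground state (OGS) approach gives sharp bounds.

Szabó [5] and Dziurzik, Schadschneider and Zittartz [6] found, however, that larger clusters enlarge the regions. Beccaria [7] followed this convergence numerically for the chain. He identified segments on which the two-site bound is already exact, because it is the threshold for one unpaired electron. To our knowledge the boundary has not been determined where the competing state is a quantum magnet. Near the point where the two instabilities meet, one must also exclude bound pairs, droplets and doped phases.

In this paper we obtain the whole boundary for $d\ge3$ and weak exchange. It is fixed by the two energies that enter the phase-separation estimate of Emery, Kivelson and Lin [8]: the band bottom and the bulk exchange energy. The main step is to show that the kinetic energy controls the error made by assigning the bulk energy to every bond. We then treat $X\ne t$, low dimensions and strong exchange.

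Let $\Lambda$ be a periodic hypercubic lattice with even side $\ell\ge4$, $L=\ell^d$ sites and $Z=2d$. We study $\mathcal H=\sum_{\langle jl\rangle}h_{jl}$ with

$$
\begin{aligned}
h_{jl}={}&\sum_\sigma\big[-t+X(n_{j,-\sigma}+n_{l,-\sigma})\big](c^\dagger_{j\sigma}c_{l\sigma}+{\rm h.c.})
+\frac UZ\sum_{i=j,l}(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)\\
&+V(n_j-1)(n_l-1)+Y(c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}c_{l\downarrow}c_{l\uparrow}+{\rm h.c.})
+J_{xy}(S^x_jS^x_l+S^y_jS^y_l)+J_zS^z_jS^z_l .
\end{aligned}\tag{1}
$$

This is the model of [4] at $\mu=0$. A state is called *stable* if it is a ground state in the full Fock space for all large $\ell$. Unless stated otherwise, $X=t$. A sublattice gauge transformation allows us to take $t\ge0$ in the proofs.

Let $A$ be the set of singly occupied sites and $B$ its complement. We call these *single* and *paired* sites. A paired site carries a pseudospin $\frac12$ with states $|0\rangle,|2\rangle$. Let $b(A)$ count the bonds inside $A$, and let $\partial A$ be the set of bonds between $A$ and $B$, so that $Z|A|=2b(A)+|\partial A|$. Then

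$$
\mathcal H=T+H_J(A)+H_K(B)+\frac U4(|B|-|A|),\qquad T=-t\sum_{\langle jl\rangle}\chi_{jl}\Pi_{jl}. \tag{2}
$$

Here $H_J(A)$ is the XXZ Hamiltonian with couplings $J=(J_{xy},J_z)$ on the bonds inside $A$. The operator $H_K(B)$ is its pseudospin analogue with $K=(2Y,4V)$. The projector $\chi_{jl}$ selects bonds in $\partial A$, and $\Pi_{jl}$ is the graded permutation of two sites [9].

Let $\varepsilon_J\le0$ be the ground state energy per bond of $H_J(\Lambda)$. In the stability criteria its limit $\ell\to\infty$ is understood. Put $G_J(A)=H_J(A)-\varepsilon_Jb(A)$. The lowest state with $A=\emptyset$ is an eigenstate with energy $E_p=L(U/4+Z\varepsilon_K/2)$, and

$$
\mathcal H-E_p=T+\tau|\partial A|+G_J(A)+G_K(B)+\Big(\varepsilon_J-\varepsilon_K-\frac UZ\Big)b(A),
\qquad \tau=-\frac U{2Z}-\varepsilon_K. \tag{3}
$$

For $\tau\ge t$, checking the eigenvalues $\Pi_{jl}=\pm1$ gives

$$
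T+\tau|\partial A|\ge\frac\tau2\,\mathcal P,\qquad \mathcal P=\sum_{\langle jl\rangle}\chi_{jl}(1-\Pi_{jl})\ge0. \tag{4}
$$

We call $J$ *classical* if $J_{xy}=0$ or $J_z\le-|J_{xy}|$. In that case $\varepsilon_J=-|J_z|/4$ is the lowest two-site eigenvalue, and $G_J\ge0$. For other couplings $G_J$ is not positive. Our main estimate, proved below, is that for $d\ge3$, every $J$ and all large $\ell$,

$$
G_J(A)\ \ge\ -C_J\Big(\mathcal P+\frac{|A|}L\Big). \tag{5}
$$

The finite constant $C_J$ is independent of $\ell$ and scales as $C_{\lambda J}=\lambda C_J$ for $\lambda>0$. The same estimate holds for $G_K(B)$ with $|B|$ in place of $|A|$.

We apply this first to the η-pairing states $(\eta_P^\dagger)^N|0\rangle$, where $\eta_P^\dagger=\sum_je^{iPj}c^\dagger_{j\downarrow}c^\dagger_{j\uparrow}$. For $V\le0$ they are ground states of $H_K(\Lambda)$ if $Y=2V$ ($P=0$), $Y=-2V$ ($P=\pi$), or $Y=V=0$ (any $P$). In each case $K$ is classical and $\varepsilon_K=V$.

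Define $U_0$ by $-U_0/Z=\max(2|t|+2V,\,V-\varepsilon_J)$. At $U=U_0$ the last term of (3) is nonnegative and $\tau\ge\max(|t|,|V|/2)$. If

$$
d\ge3,\qquad \max(2|t|,|V|)\ge4C_J, \tag{6}
$$

then (3)–(5) give, for any $U$,

$$
\mathcal H-E_p\ge\Big(\frac{U_0-U}2-\frac{C_J}L\Big)|A| .
$$

Hence, **under (6), the η-pairing states are stable if**

$$
\boxed{\ -\frac UZ>\max\big(2|t|+2V,\ V-\varepsilon_J\big)\ } \tag{7}
$$

**and unstable if the opposite strict inequality holds.**

For the converse, one electron at the band bottom of the empty lattice has energy $E_p-Z|t|-U/2-ZV$. The XXZ ground state with $A=\Lambda$ has energy $E_p+LZ(\varepsilon_J-V-U/Z)/2$. The converse also holds at any fixed density strictly between 0 and 2. Either instability can be repeated in large disjoint cubes that fill a small fraction of the volume. The rest is split into an empty and a doubly occupied domain, at a cost of surface order.

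As an example, take Heisenberg exchange $J>0$ on the cubic lattice. The second entry of (7) is $V+3J/4$ in [4] and $V+J/2$ with the clusters of [6]. Its exact value lies between $V+J/4$ and $V+J/3$, by Anderson's bounds on $\varepsilon_J$ [10].

The states with $A=\Lambda$ are treated by interchanging $A$ with $B$, $J$ with $K$, and $U$ with $-U$. They are the paramagnetic ($J=0$), ferromagnetic ($J_z\le-|J_{xy}|$) and Néel ($J_{xy}=0$, $J_z\ge0$) states. For $d\ge3$ and $\max(2|t|,|J_z|/4)\ge4C_K$ they are stable if

$$
\frac UZ>\max\Big(2|t|-\frac{|J_z|}2,\ -\frac{|J_z|}4-\varepsilon_K\Big). \tag{8}
$$

For the paramagnet and the ferromagnet this is again the exact boundary. The trial states are one hole in the polarized state and the ground state of $H_K(\Lambda)$.

The charge-density wave ($Y=0$, $V\ge0$) is stable under (6) if $-U/Z>\max(2|t|-2V,-V-\varepsilon_J)$. For this state and the Néel state we claim necessity only for the second entry.

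We now prove (5). Constants $c,C>0$ depend only on $d$ unless a subscript indicates otherwise.

The first ingredient is a Poincaré inequality. For a cube $Q$ of side $r$, let $\mathcal P(Q)$ be the part of $\mathcal P$ on bonds inside $Q$, and let $n(Q)=|A\cap Q|$. If $\Psi_a$ is the component of a vector $\Psi$ with $A\cap Q=a$, then

$$
\langle\mathcal P(Q)\rangle=\sum\|\Psi_{a'}-\Pi_{jl}\Psi_a\|^2\ \ge\ \sum\big(\|\Psi_{a'}\|-\|\Psi_a\|\big)^2 . \tag{9}
$$

The sums run over unordered pairs $a,a'$ that differ by one *move* across a bond $\langle jl\rangle$.

The last expression is the Dirichlet form of the symmetric exclusion process. At every nontrivial particle number its gap equals that of one random walker [11], namely $2-2\cos(\pi/r)\ge4/r^2$. So for definite $n(Q)$, the function $a\mapsto\|\Psi_a\|$ differs from its mean by at most $\frac r2\langle\mathcal P(Q)\rangle^{1/2}$ in Euclidean norm. If a family $\mathcal S$ contains a fraction $p$ of the sets $a$ of this size, the corresponding component obeys

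$$
\big|\,\|\Psi_{\mathcal S}\|-\sqrt p\,\|\Psi\|\,\big|\le r\,\langle\mathcal P(Q)\rangle^{1/2}. \tag{10}
$$

The second ingredient is a local exclusion principle, in the spirit of [12]:

$$
\mathcal P(Q)\ge c/r^2\qquad\text{if } r\ge10\ \text{ and }\ 3\le n(Q)\le r^d-3. \tag{11}
$$

This does not follow directly from the Pauli principle, because a moving electron also permutes the pseudospins. The argument is symmetric between single and paired sites, so we assume $n=n(Q)\le r^d/2$.

Put $u=\max(1,\lfloor rn^{-1/d}/10\rfloor)$ and fix a cube $D\subset Q$ with coordinates $1,\dots,5u$. Then $|D|\le r^d/8$ and $c\le n|D|/r^d\le C$. Cut $D$ along direction 1 into five slabs of width $u$. Let $\mathcal S$ consist of the configurations with exactly three single sites $z_1,z_2,z_3$ in $D$, lying in slabs 1, 3 and 5 respectively. Its fraction is

$$
p=\Big(\frac{|D|}5\Big)^3\binom{r^d-|D|}{n-3}\Big/\binom{r^d}{n}
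\ \ge\ c\Big(\frac{n|D|}{r^d}\Big)^3\Big(1-\frac{8n}{7r^d}\Big)^{|D|}\ \ge\ c .
$$

We exchange two electrons at a three-armed junction, as in the theory of statistics on graphs [13]. Choose $o$ in slab 2 with $o_2\le u$, and $w\in D$ with $w_1=o_1$ and $w_2>4u$. Join $o$ to $z_1$, $z_2$ and $w$ by paths that adjust the coordinates in the order $1,\dots,d$. These three arms meet only at $o$ and avoid $z_3$.

Move the electron at $z_1$ to $w$, the one at $z_2$ to $z_1$, and the first one from $w$ to $z_2$. Each arm is traversed once in each direction, so its paired sites are shifted and then restored, except at the junction. There the contents of $o$ and $o+e_2$ end up exchanged. The product of the graded permutations along this loop is therefore

$$
W=-s_{z_1z_2}\,s_{o,\,o+e_2},
$$

where $s$ exchanges two spins or two pseudospins.

Let $W'$ be the loop with $o$ replaced by $o+e_2$. Any three spins $\frac12$ satisfy $s_{12}+s_{23}\ge-1$. Applied to the pseudospins at $o$, $o+e_2$ and $o+2e_2$, this gives

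$$
(1-W)+(1-W')\ge\tfrac12(1+s_{z_1z_2}).
$$

Add the corresponding inequality for $z_2,z_3$, with the junction in slab 4. The right-hand sides sum to at least $\frac12$. Since $(1-W)^2=2(1-W)$, the four loops satisfy

$$
\|\Psi_z\|^2\le\sum_W\|(1-W)\Psi_z\|^2, \tag{12}
$$

where $\Psi_z$ is the component with $A\cap D=\{z_1,z_2,z_3\}$.

We sum (12) by counting paths, as in [14]. A loop has at most $Cu$ moves. By telescoping and the Schwarz inequality, $\|(1-W)\Psi_z\|^2$ is at most $Cu$ times the sum of the terms of (9), written for $D$, along the loop.

The loop is labelled by the $5d-1$ free coordinates of $z_1,z_2,z_3,o,w$. Up to $C$ choices, a given move fixes $3d-1$ of them. Of these, $2d$ come from the two resting electrons and $d-1$ from the line on which the third travels. They are distinct labels, because that line involves:

- only coordinates of $z_1,o,w$ during the first passage, when an electron rests at $z_2$;
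- only $z_1,z_2,o_2,\dots,o_d$ during the second, when it rests at $w$;
- only $z_2,o,w$ during the third, when it rests at $z_1$.

So each move occurs in at most $Cu^{2d}$ loops. Each $z$ has at least $u^{2d-1}$ choices of $(o,w)$. Summation gives $\|\Psi_{\mathcal S}\|^2\le Cu^2\langle\mathcal P(Q)\rangle$. Together with (10) and $p\ge c$, this proves (11).

The third ingredient is a Hardy inequality for cubes with exactly two single sites, which (11) does not cover. Let $Q_x(r)$ be the cube of side $r$ with corner $x$, and define

$$
F(r)=r^{-d}\Big(\sum_{x\in\Lambda}\big\|\mathbb 1[n(Q_x(r))=2]\,\Psi\big\|^2\Big)^{1/2}.
$$

Suppose $10\le r\le\ell/2$ and $n(Q_x(r))=2$. Either $Q_x(2r)$ contains no further single site, or (11) applies to it. In the first case we use (10) with $p\le2^{-2d}$. Minkowski's inequality and $\sum_x\mathcal P(Q_x(2r))\le(2r)^d\mathcal P$ then give

$$
F(r)\le F(2r)+Cr^{1-d/2}\langle\mathcal P\rangle^{1/2}. \tag{13}
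$$

For $d\ge3$ the errors are summable under repeated doubling. Once $r>\ell/2$, we have $F(r)^2\le r^{-d}\langle|A|\rangle\le C\langle|A|\rangle/L$. Combining this with (11), we obtain for every fixed $r\ge10$

$$
\sum_x\mathbb 1\big[\,2\le n(Q_x(r))\le r^d-3\,\big]\le C_r\Big(\mathcal P+\frac{|A|}L\Big). \tag{14}
$$

It remains to treat regions that are almost completely single. We may assume that $J$ is not classical and that $|J_{xy}|+|J_z|=1$.

For any set $A$, take the product of an arbitrary spin state on $A$ with the restriction to $B$ of the uniform mixture of ground states of $H_J(\Lambda)$. That mixture has energy $\varepsilon_J$ on every bond and no magnetization. The variational principle therefore yields

$$
G_J(A)\ge\varepsilon_J|\partial A| . \tag{15}
$$

Next put $J_m=\min(J_{xy},J_z)$. There is a $g>0$, independent of large $\ell$, with $\varepsilon_J\le J_m/4-g$. Product states give $\varepsilon_J\le-\max(|J_{xy}|,|J_z|)/4$. This suffices unless $J_{xy}<0$ and $J_{xy}<J_z\le|J_{xy}|$. In that case start from the state polarized along $x$, and admix flipped pairs on a positive density of well separated bonds. The matrix element has modulus $(J_z-J_{xy})/4\neq0$, so the energy per bond drops strictly below $J_m/4$.

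Consider a box $Q$ with sides $R$ or $R+1$ that contains one or two paired sites, and a state annihilated by $\mathcal P(Q)$. By (9), every closed sequence of moves leaves each $\Psi_a$ invariant.

We use Nagaoka's plaquette argument [15]. Take three single sites on a plaquette. The rest of $Q$ is connected, so a paired site can be brought to the fourth corner without touching them. Carry it around the plaquette and return it along the same path. This permutes the three spins cyclically, so they have total spin $\frac32$. Every bond of $A\cap Q$ belongs to such a triple, and $A\cap Q$ is connected. Hence its spin is maximal.

In a state of maximal spin on $k$ sites, $\langle S_j^\alpha S_l^\alpha\rangle\ge-1/(4k-4)$ for each component $\alpha$, and the three components sum to $\frac14$. Each bond thus has energy at least $J_m/4-C/k$. For large $R$ it follows that $\langle G_J(A\cap Q)\rangle\ge gR^d/2$ on normalized states in the kernel of $\mathcal P(Q)$.

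Given a constant $C_0$, we can therefore fix $R\ge4$ so that $G_J(A\cap Q)-C_0R^{d-1}$ is strictly positive on this kernel. The local space is finite dimensional. So on the entire sector with one or two paired sites,

$$
G_J(A\cap Q)-C_0R^{d-1}\ge-C_{J,R}\,\mathcal P(Q). \tag{16}
$$

Now divide $\Lambda$ into a grid of boxes with sides $R$ or $R+1$. Call a box *full*, *nearly full* or *open* if it contains no, one or two, or at least three paired sites. Apply (15) to the union of the full boxes. Keep $G_J(A\cap Q)$ for each nearly full box, and bound all other bond terms of $G_J(A)$ below by $-1$.

Every resulting loss belongs to a bond that leaves a nearly full box or touches an open box. Losses of the first kind are at most $C_0R^{d-1}$ per box, with $C_0$ depending only on $d$, and (16) controls them.

For a loss of the second kind, choose a cube of side $3R$ containing the one or two boxes that the bond touches. This cube has at least three paired sites. It also has at least two single sites, since either the bond lies in $A$ or one of the boxes is full. These losses are therefore controlled by (14). This proves (5).

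The proof for $G_K(B)$ is identical. The junction loop has the same sign after interchanging spins and pseudospins, and the plaquette permutation is even.

The restriction to $d\ge3$ is essential. Take Heisenberg exchange $J>0$ at the corner of (7), where $\tau=t$ and the last term of (3) vanishes. Consider the singlet $\sum_{j\ne l}f(j-l)c^\dagger_{j\uparrow}c^\dagger_{l\downarrow}|0\rangle$, with $f$ even, finitely supported and equal to 1 on nearest neighbours. Its expectation of $\mathcal H-E_p$, divided by $L$, is $Z(-3J/4-\varepsilon_J)<0$ plus a multiple of the Dirichlet form of $f$. For $d\le2$ that form can be made arbitrarily small. A bound pair then destabilizes the η-pairing state inside the region (7), however weak $J$ is.

For $X\ne t$ the state with $P=\pi$ remains an eigenstate if $Y=-2V$; we take $V<0$. The hopping amplitudes past empty and doubly occupied sites become $t$ and $2X-t$. Both can be made nonnegative by sublattice signs that commute with $G_J(A)$.

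In addition, a matrix element of modulus $2|t-X|$ couples the spin singlet to $(|20\rangle+|02\rangle)/\sqrt2$. The latter state has energy $4|V|$ in $G_K$. Completing the square bounds the coupling plus $G_K$ below by $\kappa(\mathbf S_j\cdot\mathbf S_l-\frac14)$ on the bonds of $A$, where $\kappa=(t-X)^2/|V|$. With $J'=(J_{xy}+\kappa,J_z+\kappa)$, $d\ge3$ and $|V|\ge4C_{J'}$, the derivation of (7) gives stability for

$$
-\frac UZ>\max\Big(2|t|+2V,\ 2|t-2X|+2V,\ V+\frac\kappa4-\varepsilon_{J'}\Big). \tag{17}
$$

The first two entries are exact one-particle thresholds. The third exceeds the necessary bound $V-\varepsilon_J$ by at most $\kappa$.

Finally we return to $X=t$ and allow any dimension and any exchange strength. We look for a surface tension $\gamma_J$ such that

$$
H_J(A)\ge\frac Z2\varepsilon_J|A|+\gamma_J|\partial A|\qquad\text{for all }A. \tag{18}
$$

Classical couplings allow $\gamma_J=|J_z|/8$. By (15), $\gamma_J=\varepsilon_J/2$ is always allowed, but it is not positive. We show that for $J_z\ge0$ one may take

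$$
\gamma_J=\frac{\sqrt{\nu^2+3(2|J_{xy}|+J_z)^2}-\nu}{24},\qquad \nu=4ZJ_>+3J_z-2|J_{xy}|, \tag{19}
$$

where $J_>=\max(|J_{xy}|,J_z)$. This is positive for every such $J\ne0$. We use the reflection inequality of Kennedy, Lieb and Shastry [16]; see [17] for reflection positivity in diluted quantum magnets. The additional step is a gain for each boundary bond on the reflection plane.

After a sublattice rotation the couplings are $J_1=J_2=|J_{xy}|$ and $J_3=J_z$. Let $E(A)$ be the lowest eigenvalue of $H_J(A)$. Cut $\Lambda$ into halves $\Lambda_\pm$ through bonds, with reflection $\theta$. Put $A_+=A\cap\Lambda_+$, $A_-=\theta(A\cap\Lambda_-)$ and $\hat A_\pm=A_\pm\cup\theta A_\pm$.

Represent the spins in $\Lambda_-$ by $-(S^\alpha)^T$, and write a ground state of $H_J(A)$ as a matrix $M$. Set $\rho_+=MM^\dagger$, $\rho_-=M^\dagger M$ and

$$
q_j(\rho)=\sum_\alpha J_\alpha{\rm Tr}\,\rho^{1/2}S_j^\alpha\rho^{1/2}S_j^\alpha .
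$$

A cut bond at $j$ has energy $-\sum_\alpha J_\alpha{\rm Tr}\,M^\dagger S_j^\alpha MS_j^\alpha$. The singular value decomposition of $M$ and $2|xy|\le|x|^2+|y|^2$ bound this below by $-\frac12[q_j(\rho_+)+q_j(\rho_-)]$. Thus

$$
2E(A)\ge\sum_\pm\Big[2\,{\rm Tr}\,\rho_\pm H_J(A_\pm)-\sum_{j\in A_+\cap A_-}q_j(\rho_\pm)\Big], \tag{20}
$$

where $j$ runs over sites next to the cut.

For any density matrix $\rho$ on $A_\pm$, the matrix $\rho^{1/2}$ is a trial state on $\hat A_\pm$. Its energy is the bracket in (20) with $\rho$ in place of $\rho_\pm$, but with the sum extended to all sites of $A_\pm$ next to the cut. The extra sites correspond to the $m$ bonds of $\partial A$ that cross the cut.

Starting from $\rho_\pm$, at each extra site in turn replace $\rho$ by $\sum_{k=0}^3p_k\,\sigma_j^k\rho\,\sigma_j^k$. Here $\sigma^0=1$, the other $\sigma^k$ are Pauli matrices, $p_0=\cos^2\phi$ and $p_1=p_2=p_3=\frac13\sin^2\phi$.

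The map $(\rho,\rho')\mapsto{\rm Tr}\,\rho^{1/2}\rho'^{1/2}$ is jointly concave [18] and homogeneous, hence superadditive. Apply this with $\rho'=\sigma_i^\alpha\rho\,\sigma_i^\alpha$. For $i\ne j$ it shows that the replacement does not decrease $q_i$. For $i=j$ it shows that afterwards

$$
q_j\ge\tfrac12(2|J_{xy}|+J_z)\big(\sqrt{p_0p_1}+p_1\big).
$$

The replacement multiplies $\mathbf S_j$ by $1-4p_1$. Inside $A_\pm$ this spin is coupled to at most $Z-1$ neighbours. If their total spin is $S$, the coupling has eigenvalues of the form

$$
-\tfrac14J_z\pm\tfrac12\big[J_z^2v^2+J_{xy}^2\big((S+\tfrac12)^2-v^2\big)\big]^{1/2},\qquad |v|\le S+\tfrac12 .
$$

These are at least $-(ZJ_>+J_z)/4$. So $2\,{\rm Tr}\,\rho H_J(A_\pm)$ rises by at most $2p_1(ZJ_>+J_z)$. Optimizing over $\phi$ leaves a net gain $2\gamma_J$ per extra site, with $\gamma_J$ as in (19). Therefore

$$
E(\hat A_+)+E(\hat A_-)\le2E(A)-2\gamma_Jm .
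$$

We also have $|\partial\hat A_+|+|\partial\hat A_-|=2|\partial A|-2m$. Hence $\Phi(A)=E(A)-\frac Z2\varepsilon_J|A|-\gamma_J|\partial A|$ satisfies $\Phi(\hat A_+)+\Phi(\hat A_-)\le2\Phi(A)$.

Among the minimizers of $\Phi$ choose one with the smallest boundary. Its reflections are also minimizers, so $m=0$ for every cut. It is therefore $\emptyset$ or $\Lambda$, where $\Phi=0$. This proves (18).

Inserting (18) for $J$ and $K$ into (2), and using $T\ge-|t||\partial A|$, gives

$$
\mathcal H-E_p\ge\frac{U_c-U}2|A|+(\gamma_J+\gamma_K-|t|)\,|\partial A|,\qquad U_c=Z(\varepsilon_J-\varepsilon_K). \tag{21}
$$

**If $|t|\le\gamma_J+\gamma_K$, the ground states are exactly those of the pseudospin XXZ model for $U<U_c$, and those of the spin XXZ model for $U>U_c$.**

For the η-pairing and charge-density-wave states this gives the exact boundary $-U/Z=-|V|-\varepsilon_J$ whenever $|t|\le|V|/2+\gamma_J$. It also covers ground states that are not optimal. One example is the Mott state with Heisenberg exchange. Another is the paired state with $V=0$ and $Y\ne0$, which has off-diagonal long-range order for $d\ge2$ [19].

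In summary, the OGS criteria for the η-pairing, paramagnetic and ferromagnetic states at $X=t$ become exact when the two-site exchange energy is replaced by its bulk value. We have proved this along the whole boundary for $d\ge3$ and weak competing exchange. In every dimension we have proved it along an explicit part of the first-order line. We have not estimated $C_J$ numerically. The boundary near the corner at strong exchange remains open, as does the uncertainty of size $\kappa$ left by (17) for $X\neq t$.

---

[1] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).

[2] U. Brandt and A. Giesekus, Phys. Rev. Lett. **68**, 2648 (1992); R. Strack and D. Vollhardt, *ibid.* **70**, 2637 (1993); **72**, 3425 (1994).

[3] A. A. Ovchinnikov, Mod. Phys. Lett. B **7**, 1397 (1993); J. de Boer, V. E. Korepin and A. Schadschneider, Phys. Rev. Lett. **74**, 789 (1995).

[4] J. de Boer and A. Schadschneider, Phys. Rev. Lett. **75**, 4298 (1995).

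[5] Zs. Szabó, Phys. Rev. B **59**, 10007 (1999).

[6] C. Dziurzik, A. Schadschneider and J. Zittartz, arXiv:cond-mat/9905157.

[7] M. Beccaria, arXiv:cond-mat/9904128.

[8] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[9] F. H. L. Essler, V. E. Korepin and K. Schoutens, Phys. Rev. Lett. **68**, 2960 (1992).

[10] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[11] P. Caputo, T. M. Liggett and T. Richthammer, J. Amer. Math. Soc. **23**, 831 (2010).

[12] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); R. L. Frank and R. Seiringer, arXiv:1112.5617; D. Lundholm and J. P. Solovej, arXiv:1205.2520.

[13] J. M. Harrison, J. P. Keating and J. M. Robbins, Proc. R. Soc. A **467**, 212 (2011).

[14] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[15] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[16] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

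[17] R. Kotecký and B. Lees, arXiv:1605.06279.

[18] E. H. Lieb, Adv. Math. **11**, 267 (1973).

[19] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).
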